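\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Quad}{\mathcal{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\eq}{^{\mathrm{eq}}}
\newcommand{\vphi}{\varphi}

\theoremstyle{plain}
\newtheorem*{main}{Main result}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
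\newtheorem{nonexmpl}[thm]{Non-Example}
\newtheorem{question}{Question}[section]

\title[Exact classes, fixed points and bounded 4-types]{Polynomial exact classes, fixed points and bounded 4-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Wolf's paper \cite{wolf}, conjectured by Macpherson, asserts that the finite $\La$-structures with at most $d$ 4-types form a polynomial exact class. Read literally this is false, and it is known that the language has to be enlarged \cite{amsw}. We give a short proof that the assertion holds for every language $\La$ once one sort and finitely many relations, all invariant under automorphisms, are adjoined. For countable $\La$ we show that a new sort cannot be avoided. The proof does not use Lie coordinatisation. Its deep input is the Kantor--Liebeck--Macpherson classification of primitive groups, and the passage from primitive groups to arbitrary ones rests on an inequality for numbers of fixed points.
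\end{abstract}

\maketitle

\section{Introduction}

Chatzidakis, van den Dries and Macintyre \cite{cdm} showed that the sets in a definable family over a finite field have boundedly many approximate sizes. Macpherson and Steinhorn \cite{ms} made this property into the definition of an asymptotic class, and Anscombe, Macpherson, Steinhorn and Wolf \cite{amsw} introduced exact classes, in which the sizes are prescribed without error. Write $\C(\La,d)$ for the class of finite $\La$-structures $\M$ with at most $d$ 4-types, that is, with at most $d$ orbits of $\Aut(\M)$ on $M^4$. Theorem 4.6.4 of \cite{wolf} asserts that $\C(\La,d)$ is a polynomial exact class in $\La$ whenever $\La$ is countable. The argument draws on much of the book of Cherlin and Hrushovski \cite{ch}, including Lie coordinatisation, envelopes, quasifinite axiomatisability and the theory of reducts.

The assertion needs a correction, as was pointed out in \cite{amsw}: it fails for an equivalence relation with two classes (Non-Example \ref{twoclasses}). So some expansion is necessary. Indeed the argument in \cite{wolf} itself adjoins sorts from $\M\eq$ (Remark 4.1.13 there). We prove the theorem in the following form, leaving the definition of a polynomial exact class as it is in \cite{wolf}.

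\begin{main}[Theorem \ref{full}]
For every $d$ there is a finite relational language $\La_d$, with one new sort, such that the following holds for every language $\La$. Each $\M\in\C(\La,d)$ has an $(\La\cup\La_d)$-expansion $\M^+$, to which the action of $\Aut(\M)$ extends, such that the structures $\M^+$ form a polynomial exact class.
\end{main}

Since the action extends, $\M^+$ is interpretable in $\M$ without parameters (though not uniformly), and it puts no new structure on $M$. In particular $\C(\La,d)$ itself satisfies the size clause, with polynomial measuring functions.

The closest earlier statement is Theorem 3(iv) of \cite{amsw}, which also rests on \cite{ch}. There $\La$ is finite, it is extended by finitely many symbols without changing the automorphism groups, and the polynomials may involve roots of the sizes of imaginary sorts. We allow any $\La$ and need no roots. On the other hand, we do not prove that our sort can be dispensed with when $\La$ is finite, and $\M^+$ may have automorphisms fixing $M$ pointwise unless further relations are named (Remark \ref{rigid}). For countable languages, which is the generality claimed in \cite{wolf}, no automorphism-preserving expansion without new sorts suffices (Non-Example \ref{needsort}).

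Like the earlier proofs, ours starts from the classification of primitive groups with few orbits on 4-tuples \cite{klm,mac}, and so depends on the classification of finite simple groups. Beyond this we quote only textbook facts about alternating and classical groups. Nothing from \cite{ch}, \cite{wolf} or \cite{amsw} is assumed. The main simplification is Lemma \ref{burnside}. Numbers of orbits on tuples are moments of the number of fixed points, and bounds on these moments pass easily through a system of blocks. This gives at once the theorem of Cherlin and Hrushovski that a bound on 4-types bounds the $m$-types for all $m$. It also lets us study each primitive component separately, so we never ask how two components are related.

The other ingredients have precedents. Trees of classical geometries, and the special role of quadratic forms in characteristic 2, come from \cite{klm} and \cite{ch}. Counting along such a tree is the method of \cite[Proposition 5.2.2]{ch} and \cite[Proposition 4.5.5]{wolf}; see \cite{hs} for related work on counting measures for classical groups. Our final fibring argument is that of the Projection Lemma in \cite{ms} and \cite{wolf}. Lemma \ref{support} is a finite version of the small index property; compare \cite[\S5.2]{dm} and \cite{evans}.

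In \S\ref{sec:exact} we recall the definitions and give the two non-examples. In \S\ref{sec:small} we bound the number of $m$-types. In \S\ref{sec:geom} we construct $\M^+$ and prove the main result.

\section{Multidimensional exact classes}\label{sec:exact}

We fix the terminology and then show why the statement has to be modified. The non-examples are not used in the proof of the main result.

\subsection{Basic definitions}

\begin{defn}[Exact class, \cite{wolf}]
Let $\C$ be a class of finite structures and $R$ a set of functions on $\C$. A formula $\vphi(\bar x;\bar y)$ is \emph{measured} by $R$ if there are finitely many parameter-free formulas $\psi_i(\bar y)$ and functions $h_i\in R$ such that, in each $\M\in\C$, every tuple $\bar a$ satisfies exactly one $\psi_i$, and
\[
\M\models\psi_i(\bar a)\implies|\vphi(\M;\bar a)|=h_i(\M).
\]
The class is \emph{exact} if some $R$ measures every formula. It is \emph{weakly exact}, or satisfies the \emph{size clause}, if this holds with the $\psi_i$ replaced by an arbitrary finite partition of the pairs $(\M,\bar a)$.
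\end{defn}

\begin{defn}[Polynomial exact class, \cite{wolf}]
The class $\C$ is a \emph{polynomial exact class} if there are formulas $\delta_1,\dots,\delta_k$, and tuples $\bar a_1,\dots,\bar a_k$ in each $\M\in\C$, such that every formula is measured by the polynomials over $\Q$ in the numbers $|\delta_1(\M;\bar a_1)|,\dots,|\delta_k(\M;\bar a_k)|$.
\end{defn}

\subsection{Non-examples}

\begin{nonexmpl}[cf.\ \cite{amsw}]\label{twoclasses}
If $E$ is a binary relation symbol, then $\C(\{E\},94)$ is not an exact class.
\end{nonexmpl}

\begin{proof}
Let $\M_n$ be an equivalence relation with two classes, of sizes $n$ and $n+1$. It has at most 94 4-types. By the Ehrenfeucht--Fra\"iss\'e game, all its elements satisfy the same formulas of quantifier rank less than $n$. Given finitely many $\psi_i(y)$, for large $n$ all elements therefore satisfy the same one. But $|E(\M_n;a)|$ takes two values.
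\end{proof}

\begin{nonexmpl}\label{needsort}
There are a countable $\La$ and a $d$ such that $\C(\La,d)$ cannot be made a polynomial exact class by any one-sorted expansion that preserves automorphism groups.
\end{nonexmpl}

\begin{proof}
Let $V$ be a symplectic space of dimension $2n$ over $\F_2$, and let $\Quad$ be the set of quadratic forms polarising to its form. The dual $V^*\cong V$ acts regularly on $\Quad$ by addition. For odd $k\ge5$ let $\M_{k,n}$ have domain $V\sqcup(\Quad\times\{1,\dots,k\})$. Let $R_k(v;(Q_1,i_1),\dots,(Q_k,i_k))$ hold when the $i_j$ are distinct and $\sum_jQ_j(v)=0$, and let the other symbols of $\La=\{R_5,R_7,\dots\}$ be empty.

Put $\Gamma=(V^*)^k\rtimes(\Sp(V)\times\Sym_k)$. The elements of $\Gamma$ whose translations sum to zero are automorphisms. They have the same orbits as $\Gamma$ on tuples of length less than $k$, because such a tuple misses a copy of $\Quad$. The $\Gamma$-orbit of a tuple is specified by which entries lie in $V$, which lie in a common copy of $\Quad$, and the $\Sp(V)$-orbit of the vectors and differences of forms that appear. So one $d$ bounds the number of 4-types of all the $\M_{k,n}$. Moreover, for fixed $k$ and fixed length, the orbit sizes come from a finite list of polynomials in $4^n$, by Lemma \ref{count} below.

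Suppose that $\delta_1,\delta_2,\dots$ witness polynomial exactness of an expansion, and fix $k$ greater than the number of free variables of each of them. Then each $\delta_i$ is $\Gamma$-invariant, so the sizes of its instances come from a finite list of rational functions of $4^n$. The same must then be true of $R_k(v;\bar y)$. But this formula defines the zero set of a hyperbolic form, which has size $(4^n+2^n)/2$. Hence some rational function $f$ satisfies $f(X^2)=(X^2+X)/2$, which is absurd.
\end{proof}

\section{Small actions and exact classes}\label{sec:small}

Our aim here is Proposition \ref{short}, which passes from 4-tuples to $m$-tuples. From now on all groups and sets are finite and range over a family. A quantity is \emph{bounded} if it is bounded across the family; thus the bounds in a conclusion depend only on those in the hypotheses. A \emph{bounded tuple} is one of bounded length, and $G_{\bar b}$ is the pointwise stabiliser of $\bar b$.

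\subsection{Counting fixed points}

Let $o_m(G,X)$ be the number of orbits of $G$ on $X^m$. By Burnside's lemma,
\[
o_m(G,X)=\frac1{|G|}\sum_{g\in G}\fix_X(g)^m.
\]

\begin{defn}[Small set, large subgroup]
A $G$-set $X$ is \emph{small} if $o_m(G,X)$ is bounded for each fixed $m$. A subgroup $H\le G$ is \emph{large} if $G/H$ is small.
\end{defn}

\begin{lem}\label{burnside}
Let $H$ be large in $G$.
\begin{enumerate}[(i)]
\item Smallness is preserved by invariant subsets, quotients, and disjoint unions and products of boundedly many $G$-sets.
\item A small $G$-set is a small $H$-set.
\item If $Y$ is a small $H$-set, then the induced $G$-set $X=G\times_HY$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Subsets and quotients are clear. For unions and products, average the inequalities $(a+b)^m\le2^m(a^m+b^m)$ and $(ab)^m\le a^{2m}+b^{2m}$, where $a$ and $b$ count fixed points on the two sets.

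(ii) The $H$-orbits on $X^m$ correspond to the $G$-orbits on $G/H\times X^m$.

(iii) The set $X$ maps onto $B=G/H$ with fibre $Y$. Let $f_b(g)$ count the fixed points of $g$ in the fibre over $b$; this is zero unless $g\in G_b$. Since $\fix_X(g)\le\fix_B(g)\max_bf_b(g)$, we have
\[
\fix_X(g)^m\le\fix_B(g)^{2m}+\sum_{b\in B}f_b(g)^{2m}.
\]
For each $b$ we have $\sum_gf_b(g)^{2m}=|H|\,o_{2m}(H,Y)$. So averaging over $G$ gives
\[
o_m(G,X)\le o_{2m}(G,B)+o_{2m}(H,Y).\qedhere
\]
\end{proof}

We use the following consequences without comment. By (iii), a large subgroup of a large subgroup is large. By (ii), if $H$ and $K$ are large in $G$, then $H\cap K$ is large in $H$. Subgroups of bounded index are large, as are stabilisers of bounded tuples from small sets. Largeness passes to overgroups, and to images and preimages under surjective homomorphisms.

\begin{lem}\label{chain}
Suppose that $o_4(G,G/H)\le d$, and let $G=G_0>\dots>G_\ell=H$ be a maximal chain of subgroups. Then $\ell<d$, and each $G_i$ acts primitively on $G_i/G_{i+1}$ with at most $d$ orbits on 4-tuples.
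\end{lem}

\begin{proof}
Each $G_i$ is a union of double cosets of $H$, of which there are at most $d$. Two 4-tuples from $G_i/H$ that are conjugate under $G$ are conjugate under $G_i$, and $G_i/G_{i+1}$ is a quotient of $G_i/H$. Primitivity is the maximality of $G_{i+1}$ in $G_i$.
\end{proof}

\subsection{Primitive groups}

A \emph{natural pair} $(\Sigma,U)$ is either $\Alt(U)$ acting on a set $U$, or one of $\SL(U)$, $\Sp(U)$, $\SU(U)$, $\Omega(U)$ acting on a vector space $U$ over $\F_q$. Forms are non-degenerate, and quadratic forms have non-degenerate polarisation. For a set we put $\dim U=|U|$. In the symplectic case with $q$ even, $\Quad$ denotes the set of quadratic forms polarising to the given form.

The following is the part of the classification that we need. It was proved for 5-tuples in \cite{klm} and extended to 4-tuples in \cite{mac}.

\begin{fact}[Kantor, Liebeck and Macpherson]\label{klm}
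For every $d$ there is $c$ with the following property. Let $P$ be a primitive group on $X$ with $o_4(P,X)\le d$ and $|X|>c$. Then there are a natural pair $(\Sigma,U)$, with $q\le c$ if $\Sigma$ is classical, a $\Sigma$-set $Y$ and $t\le c$ such that $X=Y^t$ and one of the following holds, where $\Sigma^t$ acts coordinatewise.
\begin{enumerate}[(a)]
\item The group $\Sigma^t$ induces the socle of $P$, which has index at most $c$. The set $Y$ is an orbit of subsets of $U$ of size at most $c$, of subspaces of dimension or codimension at most $c$, of pairs of such subspaces, or of forms in $\Quad$.
\item The group $P$ is affine, and $\Sigma^t$ has index at most $c$ in the stabiliser of $0$. As a module over the prime field, $Y$ is a direct sum of at most $c$ copies of $U$ and $U^*$.
\end{enumerate}
\end{fact}

In (b) we have forgotten the tensor and wreath decompositions, and collected into one copy of $Y$ all the summands on which a given factor $\Sigma$ acts. In both cases $|X|\le|U|^{2c^2}$. So, after discarding the $X$ of bounded size, we may assume that $\dim U$ is as large as we wish.

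We also need some standard properties of these groups; see \cite[Theorems 2.1.4 and 5.2.2, Proposition 2.9.1]{kl} for the classical case.

\begin{fact}\label{standard}
For natural pairs with $\dim U$ above an absolute constant:
\begin{enumerate}[(i)]
\item $\Sigma$ is quasisimple, and its proper subgroups have index at least $|U|^{1/2}$.
\item Any isomorphism between two of the simple groups $\Sigma/Z(\Sigma)$ is induced by a bijection of the sets or a semilinear similarity of the spaces, possibly composed with a duality in the case of $\SL$.
\end{enumerate}
\end{fact}

\begin{lem}\label{primsmall}
In Fact \ref{klm}, with $d$ bounded, $U$, $U^*$ and $\Quad$ (when defined) are small $\Sigma$-sets, $X$ is a small $P$-set, and the image of $\Sigma^t$ is large in $P$.
\end{lem}

\begin{proof}
By Witt's theorem \cite[\S20]{asch}, $U$ and $U^*$ are small under the full symmetric, linear or isometry group, in which $\Sigma$ has bounded index. There are two orbits on $\Quad$. The stabiliser of $Q\in\Quad$ acts on $\Quad$ as it does on $U^*$, via $\lambda\mapsto Q+\lambda^2$, and this action is small by Witt's theorem for $Q$. So $\Quad$ is small.

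Now $Y$ is a quotient of an invariant subset of a bounded product of these sets. Hence $X$ is small under $\Sigma^t$, and so under $P$. Finally, the image of $\Sigma^t$ has bounded index in $P$ or in a point stabiliser.
\end{proof}

\subsection{Macpherson's conjecture, short version}

\begin{propn}\label{short}
If $o_4(G,M)$ is bounded, then $M$ is a small $G$-set. In particular, $\C(\La,d)$ is weakly exact for every $\La$ and $d$.
\end{propn}

\begin{proof}
There are boundedly many orbits, so it is enough to treat one orbit $G/H$. Take a chain as in Lemma \ref{chain}. Each $G_i/G_{i+1}$ is a small $G_i$-set, either because its size is bounded or by Lemma \ref{primsmall}. So $G_{i+1}$ is large in $G_i$, and hence $H$ is large in $G$. For the last sentence, note that $|\vphi(\M;\bar a)|$ depends only on the orbit of $\bar a$.
\end{proof}

\section{Geometries and polynomials}\label{sec:geom}

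It remains to show that the sizes are polynomial and can be recognised by formulas. We count in five explicit kinds of geometry (\S\ref{sec:count}), show that every primitive component can be described by one of them (\S\ref{sec:support}), and attach these descriptions to $\M$ (\S\ref{sec:expansion}).

\subsection{Definable sets in geometries}\label{sec:count}

\begin{defn}[Geometry]
A \emph{basic geometry} $V$ of \emph{rank} $n$ is either a pure set of size $n$, or the $\F_q$-vector space of pairs $(x,y)\in\F_q^n\oplus\F_q^n$ with the extra structure shown below. A form is given by predicates for its level sets. The table also defines a group $S(V)\le\Aut(V)$ and an integer $u(V)$.
\[
\begin{array}{llll}
\text{kind}&\text{structure}&S(V)&u(V)\\ \hline
\text{degenerate}&\text{none}&\Alt_n&n\\
\text{symplectic ($q$ odd)}&x\cdot y'-y\cdot x'&\Sp_{2n}(q)&q^{2n}\\
\text{unitary ($q$ a square)}&x\cdot\overline{y'}+y\cdot\overline{x'}&\SU_{2n}(\sqrt q)&q^n\\
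\text{orthogonal}&x\cdot y&\Omega^+_{2n}(q)&q^n\\
\text{linear}&x\cdot y\text{ and }(x,y)\mapsto(x,0)&\SL_n(q)&q^n
\end{array}
\]
A \emph{geometry} $J$ is a disjoint union of $t\geq0$ copies of one $V$, each named by a predicate. Its \emph{type} consists of the kind, $q$ and $t$. We put $S(J)=S(V)^t$ and $u(J)=u(V)$, with $u(J)=0$ if $t=0$.
\end{defn}

In the first two kinds $u(V)=|V|$. In the other three, $u(V)$ is the number of vectors of norm $0$ minus the number of norm $1$. Indeed, for fixed $x\ne0$ the norm is equidistributed as $y$ varies, while for $x=0$ it vanishes.

Witt's theorem, or linear algebra in the linear kind, gives the following.
\begin{enumerate}[(W1)]
\item Tuples with the same quantifier-free type are conjugate under $\Aut(J)$.
\item Every $m$-tuple of $V$ lies in a basic subgeometry of rank at most $2m$. The pointwise stabiliser of a basic subgeometry in $S(V)$ is $S(V')$, where $V'$ is the complementary basic subgeometry.
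\item If $n\ge2m+2$, then $S(J)$ and $\Aut(J)$ have the same orbits on $J^m$.
\end{enumerate}
Here (W3) follows from (W2), since the automorphisms of a complement of rank at least 2 cover $\Aut(V)/S(V)$. When $q$ and $t$ are bounded we say that $J$ has \emph{bounded type}. In that case $J$ is a small $S(J)$-set, and up to equivalence there are boundedly many quantifier-free formulas in boundedly many variables.

\begin{lem}\label{count}
Fix a type of geometry and a quantifier-free formula $\theta(\bar v)$. There is $f\in\Q[X]$ such that $|\theta(J)|=f(u(J))$ for every $J$ of this type. The same holds for symplectic spaces with $q$ even.
\end{lem}

\begin{proof}
We may assume that $t=1$ and that $\theta$ is a complete quantifier-free type. So we must count the embeddings of a fixed structure $W$ in $V$. In the degenerate kind the answer is a falling factorial. In the other kinds, call a linear map $W\to V$ a homomorphism if it preserves the form and, if present, the projection. A homomorphism is an embedding of a quotient of $W$. By induction on $\dim W$, it is therefore enough to count homomorphisms.

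A linear map $W\to V$ that respects any projection is given by $n$ pairs of coordinates $(\lambda_i,\mu_i)\in A\times A'$. Here $A=A'=W^*$, except that in the linear kind $A$ and $A'$ are the duals of the image and kernel of the projection. The form of $V$ pulls back to $\sum_i\lambda_i*\mu_i$, where $*$ is a biadditive map into the group $B$ of forms on $W$ of the relevant kind. If $\beta\in B$ is the form of $W$, then summing over the characters $\chi$ of $B$ shows that the number of homomorphisms is
\[
\frac1{|B|}\sum_\chi\overline{\chi(\beta)}\,\gamma_\chi^{\,n},\qquad\text{where }\gamma_\chi=\sum_{\lambda,\mu}\chi(\lambda*\mu)=|A'|\,|A_\chi|
\]
and $A_\chi=\{\lambda:\chi(\lambda*\mu)=1\text{ for all }\mu\}$.

Scalars can be moved across $*$, with conjugation in the unitary kind, so $A_\chi$ is a subspace and $\gamma_\chi$ is a power of $q$. In the symplectic kind, write $\chi$ as a fixed non-trivial character of $\F_q$ composed with a linear functional on $B$. Then $A_\chi$ is the radical of an alternating form on $A$, so it has even codimension and $\gamma_\chi$ is a power of $q^2$. In every case the count is a polynomial in $u(V)$. Its coefficients are rational because it takes integer values at infinitely many integers.
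\end{proof}

\subsection{Large subgroups}\label{sec:support}

\begin{lem}\label{frame}
A primitive group $P$ on $X$ with $o_4(P,X)$ bounded has a large subgroup isomorphic to $S(J)$, for some geometry $J$ of bounded type.
\end{lem}

\begin{proof}
If $|X|$ is bounded, take $t=0$. Otherwise apply Fact \ref{klm}. The kernel of $\Sigma^t\to P$ is central and the image is large. So it suffices to find a large subgroup of $\Sigma$ of the form $S(V)$ that meets the centre trivially.

If $\Sigma$ is alternating, take $\Sigma$ itself. If $\Sigma=\SL(U)$, take the stabiliser of a pair $(v,\lambda)\in U\times U^*$ with $\lambda(v)=1$. If $\Sigma$ is symplectic and $q$ is even, first replace it by $\Omega(U,Q)$ for some $Q\in\Quad$; this has index 2 in the stabiliser of $Q$. In all the cases with a form, now take the pointwise stabiliser of a non-degenerate subspace of dimension 1 or 2 whose orthogonal complement is a sum of hyperbolic planes. These subgroups are large by Lemma \ref{primsmall}. In the classical cases they fix a non-zero vector, so they contain no non-trivial scalar.
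\end{proof}

\begin{lem}\label{support}
Let $J$ be a geometry of bounded type and $H$ a large subgroup of $N=S(J)$. Then $H\ge N_{\bar b}$ for some bounded tuple $\bar b$ from $J$.
\end{lem}

\begin{proof}
We may assume that $t\ge1$ and that the rank $n$ exceeds any given bound, since otherwise $\bar b$ can list all of $J$.

\emph{Step 1: $[N:H]\le|V|^e$ with $e$ bounded.} By Lemma \ref{chain}, the index is a product of boundedly many degrees of primitive groups. Each of these groups is a section of $N$ and has boundedly many orbits on 4-tuples. Consider one whose degree is large enough for Facts \ref{klm} and \ref{standard} to apply. Its degree is at most $|U|^{2c^2}$, and $\Sigma/Z(\Sigma)$ is a section of $N$.

Let $A\le N$ be minimal among the subgroups that map onto $\Sigma/Z(\Sigma)$. As $A$ moves some point of $J$, it has a proper subgroup of index at most $|V|$. By minimality, the image of this subgroup in $\Sigma/Z(\Sigma)$ is proper. So $|U|^{1/2}\le|V|$ by Fact \ref{standard}(i), and Step 1 follows.

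\emph{Step 2: if $H\ne N$, then $[N_{\bar b}:N_{\bar b}\cap H]\le|V|^{-1/4}[N:H]$ for some bounded $\bar b$.} Let $H^*$ be a maximal subgroup containing $H$. It meets some factor $S(V)$ in a proper subgroup, so $[N:H^*]\ge|V|^{1/4}$ by Fact \ref{standard}(i). (In the linear kind the natural module has size $|V|^{1/2}$.) Since $H^*$ is large, Fact \ref{klm} applies to the primitive group $P$ induced on $N/H^*$.

This group is perfect and primitive, so it has trivial centre. Being a quotient of $N$, it is then a direct product of copies of the simple group $S(V)/Z(S(V))$. Thus we are in case (a) and $P$ is its own socle. A direct product acting coordinatewise on two or more factors is imprimitive, so $P$ is simple.

By Fact \ref{standard}(ii), $H^*$ is therefore the stabiliser of a bounded subset, or of a subspace or pair of subspaces of bounded dimension or codimension, in the natural set or module of one factor of $N$. Quadratic forms do not arise, as $S(V)$ is not symplectic of even characteristic. A subspace is fixed whenever its orthogonal complement or annihilator is fixed. Hence $H^*\ge N_{\bar b}$ for a bounded $\bar b$, and
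\[
[N_{\bar b}:N_{\bar b}\cap H]\le[H^*:H]\le|V|^{-1/4}[N:H].
\]

\emph{Step 3.} By (W2) we can enlarge $\bar b$, keeping it bounded, so that $N_{\bar b}=S(J')$ for a geometry $J'$ of the same type whose rank falls short of $n$ by a bounded amount. This does not increase the index in Step 2, and $H\cap S(J')$ is large in $S(J')$. So we can repeat Step 2 inside $J'$. For large $n$ each round divides the index by at least $|V|^{1/5}$, so by Step 1 the index reaches 1 within $5e$ rounds. As the number of rounds is bounded in advance, so are the length of the accumulated tuple and the lower bound required of $n$.
\end{proof}

\begin{cor}\label{qf}
Let $J$ have bounded type, let $r$ be bounded, and let $D\subseteq J^r$ be invariant under a large subgroup of $S(J)$. Then $D$ is quantifier-free definable over a bounded tuple.
\end{cor}

\begin{proof}
Take $\bar b$ from Lemma \ref{support}. If $n\ge2(r+|\bar b|)+2$, then by (W1) and (W3) two $r$-tuples with the same quantifier-free type over $\bar b$ are conjugate under $S(J)_{\bar b}$. Otherwise $|J|$ is bounded, and we use all its elements as parameters.
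\end{proof}

\subsection{The expansion}\label{sec:expansion}

Let $\M\in\C(\La,d)$ and $G=\Aut(\M)$. The construction uses only the action of $G$ on $M$, and its bounds depend only on $d$.

\emph{The new sort.} For each orbit of $G$ on $M$, choose a maximal chain $G=G_0>\dots>G_\ell$ ending in a point stabiliser. Call each pair $(G_i,G_{i+1})$ a \emph{step}, and number the steps; by Lemma \ref{chain} there are at most $d^2$ of them. For each step, Lemma \ref{frame} gives a large subgroup $N\cong S(J)$ of the group induced by $G_i$ on $G_i/G_{i+1}$. Let $K\le G_i$ be its preimage. Then $K$ is large in $G$, and it acts on $J$ through $N$.

The new sort $T$ is the disjoint union of the sets $G/G_i$, for all chains and $0\le i\le\ell$, together with the sets $G/K$ and $G\times_KJ$ for all steps. By Proposition \ref{short} and Lemma \ref{burnside}, $M\sqcup T$ is a small $G$-set. The natural maps
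\[
G/G_{i+1}\to G/G_i,\qquad G/K\to G/G_i,\qquad G\times_KJ\to G/G_i
\]
make $T$ a forest with at most $d$ roots and at most $d$ levels. We name its parent relation, and also the injection $M\to T$ that identifies each orbit with its $G/G_\ell$. The elements of the sets $G/K$ are called \emph{frames}. Every node with a child has a frame among its children.

\emph{Charts.} Fix a step, and let $F$ be the set of children of the node $G_i\in G/G_i$. It contains the frame $z_0=K$ and the fibre of $G\times_KJ$ over $z_0$, which we identify with $J$. The kernel of $K\to N$ is the kernel of $G_i$ on $G_i/G_{i+1}$. It is thus normal in $G_i$, and so acts trivially on $F$. Hence $F$ is a small $N$-set.

Choose a point $x_j$ in each of the boundedly many $N$-orbits on $F$. By Lemma \ref{support}, $N_{x_j}\ge N_{\bar c_j}$ for a bounded tuple $\bar c_j$ from $J$. This gives equivariant surjections
\[
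\pi_j\colon N\bar c_j\to Nx_j,\qquad g\bar c_j\mapsto gx_j,
\]
which we call \emph{charts}. Their images partition $F$, and the fibres of any one chart have equal size.

\emph{The new relations.} The \emph{label} $\sigma$ of a step consists of its number, the type of $J$ and the list of lengths of the $\bar c_j$. Only finitely many labels are possible. For each of them, $\La_d$ has a predicate $Z_\sigma$ for the set $G/K$. It also has a symbol for
\[
\{(gz_0,g\bar x):g\in G,\ \bar x\in R\}
\]
whenever $R$ is a basic predicate of $J$, the graph of a basic function of $J$, or the graph of a chart. The symbols of labels that do not occur in $\M$ are interpreted as empty.

This defines $\M^+$, and $G$ acts on it by automorphisms. Since each $R$ is $K$-invariant, every frame $z=gz_0$ uniformly defines a geometry $J_z=gJ$ and charts $\pi_{j,z}$ covering the children of its parent, all isomorphic to those at $z_0$.

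Put $u_\sigma=u(J)$ if the label $\sigma$ occurs in $\M$, and $u_\sigma=0$ otherwise. As noted in \S\ref{sec:count}, $u(J)$ is a difference of the sizes of two quantifier-free definable subsets of $J$. So there are $\La_d$-formulas $\delta^\pm_\sigma(x;z)$ with
\begin{equation}\label{u}
u_\sigma=|\delta_\sigma^+(\M^+;z)|-|\delta_\sigma^-(\M^+;z)|,
\end{equation}
where $z\in Z_\sigma$, or $z$ is arbitrary if $Z_\sigma$ is empty.

\subsection{Macpherson's conjecture, full version}

From now on, \emph{measured} means measured on the class of all $\M^+$ by polynomials over $\Q$ in the $u_\sigma$. It is enough to find formulas $\psi_i$ that cover all parameter tuples, since they can then be made disjoint.

\begin{lem}\label{siblings}
Suppose that every set $\vphi(\M^+;\bar a)$ consists of children of a single node. Then $\vphi(x;\bar y)$ is measured.
\end{lem}

\begin{proof}
Emptiness is a definable condition, so suppose that $D=\vphi(\M^+;\bar a)$ is non-empty. After applying an element of $G$, we have $D\subseteq F$ for some step. The set $D$ is invariant under $K\cap G_{\bar a}$, whose image in $N$ is large because $M\sqcup T$ is small. So each $\pi_j^{-1}(D)$ is invariant under a large subgroup of $N$. So is each fibre of $\pi_j$. By Corollary \ref{qf}, there are a frame $z$, a bounded tuple $\bar b$ and quantifier-free formulas $\theta_j,\eta_j$ such that the following holds, where $\sigma$ is the label of the step and $\tau$ is the quantifier-free type of $\bar b$:
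\begin{enumerate}
\item[$(*)$] $z\in Z_\sigma$; the elements of $D$ have the same parent as $z$; the tuple $\bar b$ realises $\tau$ in $J_z$; and for every $j$, the set $\theta_j(J_z;\bar b)$ equals $\pi_{j,z}^{-1}(D)$ and the set $\eta_j(J_z;\bar b)$ is a non-empty fibre of $\pi_{j,z}$.
\end{enumerate}
The bound on $\bar b$ depends only on $d$ and the length of $\bar y$, so finitely many data $(\sigma,\tau,(\theta_j),(\eta_j))$ suffice. For each datum, the existence of $z$ and $\bar b$ satisfying $(*)$ is expressed by a first-order formula $\psi(\bar y)$.

Whenever $\psi(\bar a)$ holds, in any member of the class, we have
\[
|D|=\sum_j\frac{|\theta_j(J_z;\bar b)|}{|\eta_j(J_z;\bar b)|}=\sum_j\frac{|(\theta_j\wedge\tau)(J_z)|}{|(\eta_j\wedge\tau)(J_z)|}.
\]
The second equality holds by (W1), since numerator and denominator have both been multiplied by $|\tau(J_z)|$. By Lemma \ref{count}, $|D|=f(u_\sigma)$ for a rational function $f\in\Q(X)$ that depends only on the datum.

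Suppose that $f$ is not a polynomial. Then it is the sum of a polynomial, whose values on integers have bounded denominators, and a non-zero rational function that vanishes at infinity. So $f(u)$ is an integer for only finitely many integers $u$, and we may replace $f$ by a polynomial that agrees with it at those points.
\end{proof}

\begin{thm}[Macpherson's conjecture, corrected full version]\label{full}
For every language $\La$ and every $d$, the class $\{\M^+:\M\in\C(\La,d)\}$ is a polynomial exact class in $\La\cup\La_d$. The finite language $\La_d$ and the formulas $\delta_i$ depend only on $d$, and the action of $\Aut(\M)$ on $M$ extends to an action on $\M^+$ by automorphisms.
\end{thm}

\begin{proof}
By \eqref{u} it remains to show that every formula $\vphi(\bar x;\bar y)$ is measured. Using the injection $M\to T$, we may assume that the variables $\bar x$ range over $T$.

Suppose that $p$ is a $\varnothing$-definable map, and that the formula $\vphi(\bar x;\bar y)\wedge p(\bar x)=\bar w$, with parameters $\bar w\bar y$, is measured by disjoint formulas $\psi_i(\bar w,\bar y)$ and polynomials $f_i$. Then, for $D=\vphi(\M^+;\bar a)$,
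\begin{equation}\label{fubini}
|D|=\sum_if_i(\bar u)\cdot\bigl|\{\bar w\in p(D):\M^+\models\psi_i(\bar w,\bar a)\}\bigr|.
\end{equation}
If the formulas defining the sets on the right are also measured, then so is $\vphi$, by taking a common refinement of their partitions.

We first show, by induction on $h$, that a formula whose solution sets lie in level $h$ of the forest is measured. Level 0 has at most $d$ elements, so there the size is first-order expressible. For level $h+1$, apply \eqref{fubini} with $p$ the parent map. The fibres are measured by Lemma \ref{siblings}, and the sets on the right lie in level $h$.

Summing over the levels, we see that every formula with one object variable is measured. The general case follows by induction on the length of $\bar x$, applying \eqref{fubini} to the map that deletes the last coordinate.
\end{proof}

\begin{rem}\label{rigid}
The only property of $\vphi$ used above is that it defines a $G$-invariant relation. So the theorem remains true if any further $G$-invariant relations are named. Naming all orbits on tuples from $\M^+$ takes countably many symbols and makes $\Aut(\M^+)$ exactly $\Aut(\M)$. In the other direction, restricting to $\La$-formulas shows that $\C(\La,d)$, with no expansion at all, is weakly exact with measuring functions that are polynomials in the finitely many integers $u_\sigma$.
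\end{rem}

\section{Open questions}

The structures in Non-Example \ref{needsort} conceal their quadratic forms behind relations of unbounded arity. An argument that removes our extra sort must therefore make real use of a bound on arities.

\begin{question}
For finite $\La$, can the form of the theorem given in \cite{amsw} be obtained by the present method, without the finiteness theorems of \cite[Chapter 4]{ch}?
\end{question}

\begin{question}
Each application of Lemma \ref{burnside}(iii) doubles the length of the tuples considered. What bound on $o_m(G,M)$, in terms of $m$ and $o_4(G,M)$, can a sharper argument with fixed points give?
\end{question}

\end{document}
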